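\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[toc,page]{appendix}

\newcommand{\I}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fb}{\overline{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Sampling Maxima and Barrier Crossings of Random Walks\\ in Finite Expected Time under a First Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact sampling of the all-time maximum of a random walk with negative drift, that is, of the stationary waiting time in the GI/GI/1 queue. Existing general methods need a finite variance to run in finite expected time. We show that a finite mean suffices when the step distribution has a smooth component, and that without smoothness a second moment condition is sharp. For regularly varying tails of every index $\alpha>1$, and for lognormal and Weibull tails, we also sample the records of the walk conditioned to cross a barrier, in expected time bounded uniformly in the barrier. The complete conditioned path is obtained in time proportional to its length.
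\end{abstract}

\section{Introduction}

The maximum of a random walk with negative drift is the stationary waiting time of a single-server queue. The event that it exceeds a barrier is ruin in the renewal risk model. In both applications the steps may well have finite mean and infinite variance.

This paper is about sampling the maximum, and the walk conditioned to cross a barrier, without any bias. The general algorithms available for this task generate the walk one step at a time. If the right tail has infinite variance, then the time at which the maximum is attained has infinite mean, and so does the running time of any such algorithm. Choosing a better change of measure cannot remove this obstacle.

\paragraph{Main contributions.}
We ask whether infinite variance is an obstacle to exact sampling itself, or only to methods that follow the path. The answer depends on smoothness. If the step distribution has a smooth component that we can identify, then the maximum can be sampled exactly in finite expected time with no moment beyond the first. Without smoothness, a finite second moment of the right tail is sufficient, and we prove a lower bound showing that this condition cannot be weakened.

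We then turn to the conditional sampling problem of Dieker and Lagos~\cite{DL}. For the standard subexponential families we sample the successive records of the conditioned walk, including its positions just before and at the crossing, in expected time that does not grow with the barrier. This covers tail indices in $(1,2)$, where the conditioned path has infinite expected length. The remaining steps can be filled in afterwards at a cost proportional to their number.

The positive results rest on an exact sampler for the ascending ladder height, whose law is in general not known explicitly. We first represent this law through random \emph{signed} weights of bounded size. We then remove the signs with a Bernoulli factory.

\paragraph{Related literature.}
Ensor and Glynn~\cite{EG} sample the maximum under Cram\'er's condition, and Blanchet and Sigman~\cite{BS} sample it jointly with the path for light tails. To our knowledge the best general result is that of Blanchet and Wallwater~\cite{BW}, whose algorithm has finite expected running time given a moment of order greater than two. For Poisson arrivals the Pollaczek--Khinchine formula gives the ladder height law explicitly, and heavy-tailed simulation methods have long exploited this~\cite{AB}. For general steps, the related problem of estimating the crossing probability is treated in~\cite{BG,BL,MJB}.

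We borrow several tools. Bernoulli factories~\cite{KO,NP,Huber} were applied to regenerative processes in~\cite{AGT,FH}, and were combined with density estimators for diffusions in~\cite{BZ}. Random evaluation of a Neumann series goes back to von Neumann and Ulam~\cite{FL}. Our smoothness assumption is a form of Nummelin splitting~\cite{Num}, and Lemma~\ref{lem:stone} is an algorithmic version of Stone's decomposition~\cite{Stone}. The conditional sampler applies the idea of Blanchet and Glynn~\cite{BG} to ladder heights in place of steps.

\paragraph{Outline.}
Section~\ref{sec:prelim} introduces weighted samplers and ladder variables. Section~\ref{sec:main} states the results, and Section~\ref{sec:comp} compares them with earlier ones. Section~\ref{sec:proof} constructs the ladder height sampler. The other proofs are in the appendices.

\paragraph{Notation.}
We write $*$ for convolution, $\delta_x$ for a unit mass at $x$, and $\nu|_J$ for the restriction of a measure $\nu$ to $J$. The symbol $\lambda$ denotes Lebesgue measure. In Theorem~\ref{thm:max}(i) it may instead denote counting measure on $\mathbb Z$ if the steps are integers; the proof is the same. We put $\lambda_-:=\lambda|_{(-\infty,0)}$. The letter $C$ denotes finite constants that may depend on the step distribution and may change from line to line. They never depend on the barrier or on the current position.

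\section{Preliminaries}\label{sec:prelim}

\paragraph{General setting.}
Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the $X_i$ are iid copies of an integrable variable $X$ with $\mu:=-\EE X>0$. We write $F$ for both the law and the distribution function of $X$, and $\Fb:=1-F$. Put $M:=\max_{n\ge0}S_n$ and $\tau_b:=\inf\{n:S_n>b\}$ for $b\geq0$.

We measure running time essentially as in~\cite{BW}. Each of the following costs one unit: an arithmetic operation, comparison, integer part, exponential or logarithm of real numbers; a uniform random number; an evaluation of $F$; a draw of $X$ conditioned on an interval. The value of $\mu$ is given. An algorithm is a finite program. It may contain rational tuning constants that depend on $F$.

\subsection{Weighted samplers}

\begin{definition}
A \emph{sampler with bound $C$} for a finite signed measure $\nu$ is an algorithm with finite expected running time that returns a pair $(W,Y)$ with $|W|\le C$ and
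\[
\EE[Wf(Y)]=\int f\,\dd\nu\qquad\text{for all bounded measurable }f.
\]
Its \emph{mean weight} is $\EE|W|$. It is \emph{positive} if $W\ge0$ and \emph{exact} if $W\in\{0,1\}$. We call $\nu$ \emph{(positively) samplable} if it has a (positive) sampler. A family $(\nu_x)$ is \emph{uniformly} samplable if one algorithm with input $x$ serves all members, with bound and expected running time bounded in $x$.
\end{definition}

An exact sampler draws from the sub-probability measure $\nu$ when $W=1$; otherwise we say that it \emph{fails}. The following operations preserve samplability, and they preserve positivity when all ingredients are nonnegative.
\begin{itemize}
\item Taking images under computable maps, and multiplying by bounded computable functions.
\item Adding two measures. Run one of the two samplers, chosen by a fair coin, and double the weight. Mean weights add.
\item Convolving, or applying a uniformly samplable kernel. Run the samplers in turn and multiply the weights.
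\item Summing a Neumann series $\sum_{j\ge0}\nu T^j$, if the kernel $T$ is uniformly samplable with bound $c<1$. Choose $j$ with probability $(1-c)c^j$, sample $\nu T^j$, and divide the weight by this probability.
\end{itemize}

\subsection{Two uses of a Bernoulli factory}

We use the following result of Huber~\cite[Theorem~1]{Huber}. Given $A>1$ and $\epsilon\in(0,1)$, there is an algorithm that turns flips of a coin with unknown success probability $\pi\le(1-\epsilon)/A$ into one flip with success probability $A\pi$. It uses at most $9.5A/\epsilon$ flips on average, and a bounded number of other operations per flip.

\begin{lemma}\label{lem:factory}
Suppose that a sampler for $\nu$ has bound $C$.
\begin{enumerate}[(i)]
\item If its mean weight is at most $c'$ and $c>c'$, then $\nu$ has a sampler with weights in $\{0,\pm c\}$. It is positive if the given sampler is.
\item If $\EE W\ge a$ for some $a\in(0,C)$, then we can flip a coin with success probability $\EE W/C$.
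\end{enumerate}
The expected running time grows by a factor that depends only on $C,c,c'$ and $a$.
\end{lemma}

\begin{proof}
For (i), we may assume that $C>c$. Declare a run of the given sampler a success with probability $|W|/C$. Successes have probability $\pi=\EE|W|/C$, and $C\pi/c\le c'/c<1$. Use the factory to flip a coin with success probability $C\pi/c$. If it fails, return weight $0$. Otherwise make fresh runs until the first success, and return $(c\operatorname{sgn}W,Y)$ from that run. This is a sampler for $\nu$ because
\[
\frac{C\pi}{c}\cdot\frac{c}{\pi}\,\EE\Big[\frac{|W|}{C}\operatorname{sgn}(W)f(Y)\Big]=\EE[Wf(Y)].
\]
The expected number of fresh runs is at most $C/c$.

For (ii), we use the subtraction device of~\cite{NP}. A coin that succeeds with probability $(1-W/C)/2$ given $W$ has success probability $\pi$ with $2\pi=1-\EE W/C\le1-a/C$. Flip a $2\pi$-coin and reverse the outcome. In both parts the time bound follows from Wald's identity.
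\end{proof}

In particular, a positively samplable measure of total mass less than one has an exact sampler.

\subsection{Ladder variables}

The facts below are standard; see~\cite[Chapter~VIII]{APQ}. Define
\[
U:=\sum_{n\ge0}F^{*n},\qquad V:=\sum_{n\ge0}\PP(S_n\in\cdot\,,\ \tau_0>n),
\]
\[
H(\dd y,\dd h):=\PP(S_{\tau_0-1}\in\dd y,\ S_{\tau_0}\in\dd h,\ \tau_0<\infty).
\]
Let $G$ be the second marginal of $H$, the ladder height law, and let $p<1$ be its mass. The Markov property gives
\begin{equation}\label{eq:WH}
H(\dd y,\dd h)=V(\dd y)F(\dd h-y)\I{h>0},\qquad V=U-G*U .
\end{equation}
By transience, $\sup_xU([x,x+1])<\infty$. The same holds for $V\le U$.

Call $n\ge0$ a \emph{descending epoch} if $S_n\le S_j$ for all $j\le n$. Reversing the order of the steps shows that $V(J)$ is the expected number of descending epochs $n$ with $S_n\in J$. Let $\sigma$ be the first positive descending epoch and put $D:=-S_\sigma$. Then $\EE\sigma=1/(1-p)$ and $0<\EE D<\infty$.

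Choose $\kappa$ with $\EE(-X-\kappa)^+\le\mu/2$. Wald's identity for the steps $\max\{X_i,-\kappa\}$ gives $\EE\sigma\le2\kappa/\mu$. It also shows that the walk enters $(-\infty,y]$ in expected time at most $C(1+|y|)$.

\section{Main results: a first moment suffices}\label{sec:main}

Let $Z$ have density $\Fb(u)/\EE X^+$ on $(0,\infty)$, and put $R(x):=\PP(Z>x)$ for all real $x$. These are needed only in (A3).

\paragraph{Assumptions:}
\begin{itemize}
\item[(A1)] \emph{We can evaluate and sample at unit cost a probability density $\psi$, with respect to $\lambda$, such that $|\I{x<0}-\Fb(x)|\le C\psi(x)$.}
\item[(A2)] \emph{There are $k\ge1$, $\theta>0$ and a bounded interval $I\subset(-\infty,0)$ with the following property. At unit cost we can generate $k$ steps and \emph{mark} this block with probability $\theta$, in such a way that in a marked block $k$ is a descending epoch and $S_k$ has the $\lambda$-uniform law $\varphi$ on $I$. The law $\varphi$ is not a point mass.}
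\item[(A3)] \emph{The variable $Z$ is subexponential, $\int_x^\infty\Fb(u)\,\dd u$ can be evaluated at unit cost, and the measures
\[
\zeta_x(\dd u):=\PP(Z\in\dd u)\,R(x-u)/R(x),\qquad x\ge0,
\]
are uniformly positively samplable.}
\end{itemize}

Assumption (A1) imposes no moment condition, since $|\I{x<0}-\Fb(x)|$ has integral $\EE|X|$. If some moment of order greater than one is finite, a two-sided Pareto density will do.

Assumption (A2) is the smoothness condition. If $X$ has a computable density $f$ that is bounded away from zero on an interval of negative numbers, take $k=1$ and mark with probability $\theta\varphi(X)/f(X)$. Here and below $\varphi$ also denotes the density of $\varphi$. A marking rule exists whenever some $F^{*j}$ has an absolutely continuous component, and also for integer steps whose differences generate $\mathbb Z$. To see this, take enough bounded steps for their sum to have a uniform component, and append many negative steps from a short interval. Assumption (A2) adds that the rule can be implemented.

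The last part of (A3) amounts to drawing $Z$ given $Z+Z'>x$, where $Z'$ is an independent copy of $Z$. This is the analogue of one step of the Blanchet--Glynn algorithm. It is available in the usual examples, as we prove in Appendix~\ref{app:cond}.

\begin{proposition}\label{prop:examples}
Suppose that we can evaluate $\int_x^\infty\Fb(u)\,\dd u$, and draw $Z$ given $Z>x$, at unit cost. Then (A3) holds if $\Fb$ is regularly varying with tail index $\alpha>1$. It also holds if $\Fb$ is asymptotic to a multiple of a lognormal tail, or of a Weibull tail with shape parameter in $(0,1)$.
\end{proposition}

\paragraph{Main results.}
The first theorem concerns the maximum.

\begin{theorem}[Dichotomy for the maximum]\label{thm:max}
\leavevmode
\begin{enumerate}[(i)]
\item Under (A1) and (A2), $M$ can be sampled exactly in finite expected time.
\item Under (A1) alone, the same is true if $\EE(X^+)^2<\infty$.
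\item Let $Y$ be any nonnegative integer-valued variable with $\EE Y<\infty$ and $\EE Y^2=\infty$. There is a step distribution, bounded below and with $\Fb(t)=\PP(Y>t)/2$ for $t\ge0$, such that $\mu>0$ and (A1) holds, but every exact algorithm for $M$ has infinite expected running time.
\end{enumerate}
\end{theorem}

The second theorem concerns the conditioned walk. The \emph{records up to $\tau_b$} are the pairs $(S_{n-1},S_n)$ at the times $1\le n\le\tau_b$ at which $S_n$ exceeds all earlier values. The times themselves are not included. The last record is $(S_{\tau_b-1},S_{\tau_b})$.

\begin{theorem}[Conditional sampling]\label{thm:cond}
Under (A1)--(A3) there is a constant $C$ such that the following hold for all $b\ge0$.
\begin{enumerate}[(i)]
\item The records up to $\tau_b$ can be sampled exactly from $\PP(\,\cdot\mid\tau_b<\infty)$ in expected time at most $C$.
\item If (A2) holds with $k=1$, then the path $(S_0,\dots,S_{\tau_b})$ can be sampled exactly from $\PP(\,\cdot\mid\tau_b<\infty)$, with a running time $T_b$ that satisfies
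\[
\EE\min\{T_b,t\}\le C\,\EE\big[\min\{\tau_b,t\}\,\big|\,\tau_b<\infty\big]\qquad\text{for all }1\le t\le\infty .
\]
\end{enumerate}
\end{theorem}

Writing down the path takes $\tau_b$ operations, so (ii) is optimal up to the constant. The truncation at $t$ keeps the statement meaningful when the means are infinite. Adding an independent copy of $M$ to $S_{\tau_b}$ in (i) gives an exact sample of $M$ given $M>b$, again in bounded expected time.

\paragraph{Proof elements.}
The central result is the following. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:ladder}
Under (A1) and (A2), the ladder measure $H$ has an exact sampler.
\end{theorem}

Theorem~\ref{thm:max}(i) follows at once: call this sampler until it fails, and add up the heights $h$. The expected number of calls is $1/(1-p)$. Parts (ii) and (iii) are proved in Appendix~\ref{app:rough}.

For conditional sampling we tilt $H$. Given $K\ge1$, define
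\[
v(x):=\min\{1,KR(x)\},\qquad H_x(\dd y,\dd h):=H(\dd y,\dd h)\frac{v(x-h)}{v(x)}\quad(x\ge0).
\]
The next result is proved in Appendix~\ref{app:cond}.

\begin{proposition}\label{prop:tilt}
Assume (A1)--(A3) and let $K$ be large enough. Then all $H_x$ have mass at most some $\bar p<1$, and they have exact samplers with uniformly bounded expected running time.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cond}(i)]
A \emph{trial} starts from $x=b$. It repeatedly draws $(y,h)$ from $H_x$ and replaces $x$ by $x-h$. It is abandoned if a draw fails, and it succeeds as soon as $x<0$. Since $v=1$ on $(-\infty,0)$, the factors $v(x-h)/v(x)$ telescope. Successful trials therefore have the law
\[
\frac1{v(b)}\prod_{i=1}^nH(\dd y_i,\dd h_i)\,\I{h_1+\dots+h_{n-1}\le b<h_1+\dots+h_n},\qquad n\ge1 .
\]
Apart from the constant $1/v(b)$, this is the law on $\{\tau_b<\infty\}$ of the records, each measured from the preceding maximum. So the first successful trial has the required distribution.

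A trial makes at most $1/(1-\bar p)$ draws on average, and it succeeds with probability $\PP(\tau_b<\infty)/v(b)$. Since $Z$ is subexponential, the Pakes--Veraverbeke theorem~\cite[Chapter~5]{FKZ} gives $\PP(\tau_b<\infty)\sim R(b)\,\EE X^+/\mu$ as $b\to\infty$. For bounded $b$ we use $\PP(\tau_b<\infty)\ge\Fb(b)>0$. Hence the success probability is bounded below uniformly in $b$.
\end{proof}

Part (ii) of Theorem~\ref{thm:cond} is proved in Appendix~\ref{app:path}.

\section{Infinite variance: a comparison}\label{sec:comp}

\paragraph{Review.}
The algorithm of Blanchet and Wallwater~\cite{BW} terminates if $\EE|X|^\beta<\infty$ for some $\beta>1$, and it has finite expected running time if $\beta>2$. They point out that finite variance is necessary if one simulates the stationary queue until its first idle period.

Dieker and Lagos~\cite{DL} call a proposal \emph{direct} if its likelihood ratio on crossing paths is at most one. For regularly varying tails they show that the Blanchet--Glynn measure can be made direct when $1<\alpha<3/2$, but not when $3/2<\alpha<2$. They also note, using~\cite{AK}, that conditioned paths have infinite expected length for all $\alpha<2$.

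\paragraph{Comparison.}
These negative statements concern algorithms that produce every step, and our results are consistent with them. The maximum and the records contain far less information than the path. Theorem~\ref{thm:max} shows that the second moment is a true obstruction to sampling $M$ only in the absence of smoothness.

The threshold $3/2$ disappears for a simple reason. For single steps, the Pakes--Veraverbeke approximation is harmonic to first order, so directness depends on the sign of a second-order term. Ladder heights are defective, which leaves a margin of $1-p$ to absorb such terms. A trial above has the constant likelihood ratio $v(b)\le1$ on success, for every $\alpha>1$. Running one trial with probability $v(b)$ thus yields a coin with success probability exactly $\PP(\tau_b<\infty)$.

Our results have three limitations. They use the marking rule of (A2), which~\cite{BW} does not need. The crossing time $\tau_b$ is obtained only together with the path, not in bounded time. Finally, we have not tried to make the constants small, and we make no claim about practical speed.

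\section{Proof of Theorem~\ref{thm:ladder}}\label{sec:proof}

By~\eqref{eq:WH}, a ladder step consists of a depth $y$ drawn from $V$, followed by a step larger than $|y|$. Lemma~\ref{lem:window} samples $V$ near a given depth by running the walk, which is too slow for large depths. To handle these, Lemmas~\ref{lem:stone} and~\ref{lem:G} give signed samplers for the ingredients of $V=U-G*U$. Lemma~\ref{lem:coin} turns them into a coin for the density of the smooth part of $V$, at a cost that does not depend on the depth.

Two measures are samplable by (A1). The first is
\[
q(\dd x):=\mu^{-1}\big(\I{x<0}-\Fb(x)\big)\lambda(\dd x),
\]
which has total mass $(\EE X^--\EE X^+)/\mu=1$. The second is the finite positive measure
\[
\chi(\dd y,\dd z):=\lambda_-(\dd y)F(\dd z)\I{y+z>0}.
\]
To sample $\chi$, draw $u$ from $\psi$ and give it the weight $\I{u>0}\Fb(u)/\psi(u)$. If this weight is positive, draw $z$ from the law of $X$ given $X>u$, and put $y=u-z$.

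\begin{lemma}\label{lem:window}
Fix $\ell>0$. For intervals $J\subset(-\infty,0]$ of length at most $\ell$, the measures $V|_J$ have positive samplers with a common bound and with expected running time at most $C(1+|\sup J|)$.
\end{lemma}

\begin{proof}
The measure $e^yV(\dd y)$ is the sum of the convolution powers of $e^y\,\PP(-D\in\dd y)$. The latter has the positive sampler $(e^{-D},-D)$, with mean weight less than one. By Lemma~\ref{lem:factory}(i) it has a positive sampler with bound less than one. So $e^yV(\dd y)$ is positively samplable, and hence so is $V|_{[-\ell,0]}$.

For general $J$, run the walk until it first enters $(-\infty,\sup J]$. This time is a descending epoch, and no earlier position lies in $J$. Add a sample of $V|_{[-\ell,0]}$, and set the weight to zero unless the sum lies in $J$.
\end{proof}

The next lemma contains the cancellation that makes long paths unnecessary.

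\begin{lemma}\label{lem:stone}
There are samplable signed measures $\nu_1$ and $\nu_2$ such that $U=\nu_1*\lambda_-+\nu_2$.
\end{lemma}

\begin{proof}
Put $U_n:=\sum_{j<n}F^{*j}$. Since $\mu q=(\delta_0-F)*\lambda_-$, the measure $\mu\,q*U_n=(\delta_0-F^{*n})*\lambda_-$ has density $\I{x<0}-\PP(S_n>x)$. The measure $|q|*U$ is finite on bounded sets, so letting $n\to\infty$ gives $q*U=\lambda_-/\mu$. Using also $U=U_n+F^{*n}*U$, we obtain
\begin{equation}\label{eq:fix}
U=\lambda_-/\mu+(\delta_0-q)*U_n+\eta*U,\qquad \eta:=(\delta_0-q)*F^{*n}.
\end{equation}

We claim that $\eta$ has a sampler with bound $1/2$ if $n=mk$ and $m$ is large. Draw $(W_0,s)$ from the sampler for $q$, and independently generate $m$ blocks as in (A2). Let $N$ be the number of marked blocks, and let $B$ be the sum of the steps in the unmarked blocks. Given $N$ and $B$, the marked blocks have a total with law $\varphi^{*N}$. As $\EE W_0=1$,
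\[
\eta=\EE\big[W_0\,\delta_B*(\varphi^{*N}-\delta_s*\varphi^{*N})\big].
\]
For $j\ge1$ let $f_j$ be the density of $\varphi^{*j}$, which is explicit. If $N\ge1$, draw $Y$ from the density $(f_N(y)+f_N(y-s))/2$, and return the point $B+Y$ with weight
\[
2W_0\,\frac{f_N(Y)-f_N(Y-s)}{f_N(Y)+f_N(Y-s)}.
\]
If $N=0$, return $(2W_0,B)$ or $(-2W_0,B+s)$ with equal probability. This is a sampler for $\eta$.

Each $f_j$ is log-concave and hence unimodal, so $\int|f_j(y)-f_j(y-s)|\,\lambda(\dd y)\le2|s|\sup f_j$. The mean weight is therefore at most
\[
2\,\EE\big[|W_0|\big(\I{N=0}+\I{N\ge1}\min\{1,|s|\sup f_N\}\big)\big].
\]
Now $\sup f_j\to0$ as $j\to\infty$, and $N$ is binomial with parameters $m$ and $\theta$. By bounded convergence, the mean weight is at most $1/4$ for large $m$. Lemma~\ref{lem:factory}(i) proves the claim.

It follows that $\nu:=\sum_{j\ge0}\eta^{*j}$ is samplable. Iterate~\eqref{eq:fix}. The remainder $\eta^{*j}*U$ has total variation at most $C2^{-j}$ on each unit interval. Hence the lemma holds with $\nu_1=\nu/\mu$ and $\nu_2=\nu*(\delta_0-q)*U_n$.
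\end{proof}

\begin{lemma}\label{lem:G}
The ladder height law $G$ has a sampler, possibly with signed weights.
\end{lemma}

\begin{proof}
For $L_0>0$ and $x\ge0$, define the kernel
\[
T(x,\cdot):=\Big(F*\big[(\delta_x*U)|_{(-\infty,-L_0)}\big]\Big)\Big|_{(0,\infty)}.
\]
Split $V$ at $-L_0$, and use the second identity in~\eqref{eq:WH} on $(-\infty,-L_0)$. This gives
\begin{equation}\label{eq:G}
G=G_0-GT,\qquad G_0:=\big(F*V|_{[-L_0,0]}\big)\big|_{(0,\infty)}+T(0,\cdot),
\end{equation}
where $GT:=\int G(\dd x)T(x,\cdot)$. We sample $T(x,\cdot)$ as the sum of two terms, one for each term in Lemma~\ref{lem:stone}.

For $\nu_2$, draw $(W,Y)$ from its sampler and $z$ from $F$. Return $x+Y+z$ with weight $W\I{x+Y<-L_0,\ x+Y+z>0}$. A nonzero weight requires $z>L_0$, so the mean weight is at most $C\Fb(L_0)$.

The measure $\delta_x*\nu_1*\lambda_-$ has density $\nu_1((y-x,\infty))$ at $y$. So draw $(W,Y)$ from the sampler for $\nu_1$, and $(W',(y,z))$ from the positive sampler for $\chi$. Return $y+z$ with weight $WW'\I{y<-L_0,\ y<x+Y}$. The mean weight is at most $C\chi(\{y<-L_0\})$.

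The bounds and running times do not depend on $x$, and both mean weights tend to zero as $L_0\to\infty$, uniformly in $x$. Fix $L_0$ so that their sum is at most $1/4$. By Lemma~\ref{lem:factory}(i), $T$ is uniformly samplable with bound $1/2$. By Lemma~\ref{lem:window}, $G_0$ is samplable. Finally,~\eqref{eq:G} gives $G=\sum_{j\ge0}G_0(-T)^j$, which is samplable.
\end{proof}

To remove the signs, we split off a smooth part of $V$. Let $\sigma'$ be the first descending epoch that is at least $k$, so that $\EE\sigma'\le k\,\EE\sigma$. Generate the first $k$ steps as in (A2). If this block is marked, then $\sigma'=k$. Hence $S_{\sigma'}$ has law $\theta\varphi+\Gamma$, where $\Gamma$ is the contribution of unmarked blocks. The measure $\Gamma$ has mass $1-\theta$ and an exact sampler.

Let $V_k$ be the contribution to $V$ of the descending epochs $n<k$, which is positively samplable. The strong Markov property at $\sigma'$ gives $V=V_k+(\theta\varphi+\Gamma)*V$. Therefore
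\begin{equation}\label{eq:split}
V=\rho*(V_k+\theta\,\varphi*V),\qquad \rho:=\sum_{j\ge0}\Gamma^{*j}.
\end{equation}
The measure $\rho$ lives on $(-\infty,0]$, and it is positively samplable by Lemma~\ref{lem:factory}(i). The measure $\varphi*V$ has the density
\[
g(y):=\int\varphi(y-s)V(\dd s)=V(y-I)/\lambda(I).
\]

\begin{lemma}\label{lem:coin}
There are $L$, $a>0$ and $C_g$ such that for all $y<-L$ we have $g(y)\ge a$, and a coin with success probability $g(y)/C_g$ can be flipped in expected time at most $C$.
\end{lemma}

\begin{proof}
By~\eqref{eq:WH} and Lemmas~\ref{lem:stone} and~\ref{lem:G}, we have $V=\nu_3*\lambda_-+\nu_4$, where $\nu_3=(\delta_0-G)*\nu_1$ and $\nu_4=(\delta_0-G)*\nu_2$ are samplable. Thus
\[
g(y)=(\varphi*\nu_3)((y,\infty))+\int\varphi(y-s)\,\nu_4(\dd s).
\]
Both terms integrate a bounded computable function against a samplable measure. So $g(y)$ has an unbiased estimator that is bounded by some $C_g$ and has bounded expected running time, uniformly in $y$. By Lemma~\ref{lem:factory}(ii), it remains to bound $g$ from below.

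For $t<0$, the positions at descending epochs leave $[t,0]$ exactly once. So for every integer $\ell\ge1$,
\[
1=\int_{[t,0]}V(\dd s)\,\PP(D>s-t)\le V([t,t+\ell])+C\sum_{j\ge\ell}\PP(D>j).
\]
Since $\EE D<\infty$, we can fix $\ell$ such that $V([t,t+\ell])\ge1/2$ for all $t<0$. Next choose $j$, $L>0$ and $c>0$ such that $f_j\ge c$ on $[-L-\ell,-L]$. This is possible because the support of $f_j$ grows linearly in $j$. Iterating $V\ge\theta\varphi*V$ gives, for $y<-L$,
\[
g(y)\ge\theta^{j-1}\int f_j(y-s)V(\dd s)\ge\theta^{j-1}c\,V([y+L,y+L+\ell])\ge\theta^{j-1}c/2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
By~\eqref{eq:split}, $V=V^{\rm near}+V^{\rm far}$, where
\[
V^{\rm near}:=\rho*\big(V_k+\theta(\varphi*V)|_{[-L,0]}\big),\qquad V^{\rm far}:=\theta\,\rho*\big(g\lambda|_{(-\infty,-L)}\big).
\]
Through~\eqref{eq:WH} this gives a decomposition $H=H^{\rm near}+H^{\rm far}$.

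As $\varphi$ lives on the negative half-line, $(\varphi*V)|_{[-L,0]}$ involves only $V|_{[-L,0]}$. So $V^{\rm near}$ is positively samplable by Lemma~\ref{lem:window}. Adding one step from $F$, and requiring the result to be positive, gives a positive sampler for $H^{\rm near}$.

The measure $H^{\rm far}$ is the image, under $(r,y',z)\mapsto(r+y',\,r+y'+z)$, of
\begin{equation}\label{eq:far}
\theta\,g(y')\,\I{y'<-L,\ r+y'+z>0}\;\rho(\dd r)\,\chi(\dd y',\dd z).
\end{equation}
Here we used that $r\le0$, so that $r+y'+z>0$ implies $y'+z>0$. To sample~\eqref{eq:far}, run the positive samplers for $\rho$ and $\chi$, and replace the factor $g(y')$ by $C_g$ times the coin of Lemma~\ref{lem:coin}.

Thus $H$ is positively samplable. Its mass is $p\le1-\mu/(2\kappa)$, so Lemma~\ref{lem:factory}(i) with $c=1$ gives an exact sampler.
\end{proof}

Apart from generating steps and marks, this algorithm uses $F$ only through the samplers for $q$ and $\chi$. This is convenient for queues, where $F=F_1*F_2$, with $F_1$ the law of a service time and $F_2$ the law of minus an interarrival time. We have $\delta_0-F=(\delta_0-F_1)+F_1*(\delta_0-F_2)$. Also, $\chi$ arises from its analogue for $F_1$ by adding an $F_2$-step to $z$ and restricting. So it is enough to have (A1) for $F_1$ and $F_2$ separately, and their convolution is never evaluated.

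\begin{appendices}

\section{Proofs of Propositions~\ref{prop:examples} and~\ref{prop:tilt}}\label{app:cond}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
In all three cases $Z$ is well known to be subexponential~\cite[Chapter~3]{FKZ}.

Under regular variation, $R(x/2)/R(x)$ is bounded. To sample $\zeta_x$ on $(0,x/2]$, draw $u$ from the law of $Z$ and use the weight $\I{u\le x/2}R(x-u)/R(x)$. On $(x/2,\infty)$, draw $u$ from the law of $Z$ given $Z>x/2$ and use the weight $R(x/2)R(x-u)/R(x)$.

In the other two cases, $\Fb$ is within constant factors of $e^{-\Lambda}$ on $[0,\infty)$, for a concave increasing function $\Lambda$. Moreover,
\[
\Fb(s)\le CR(s),\qquad R(s)\le C(1+s)e^{-\Lambda(s)},\qquad e^{\Lambda(2s)-2\Lambda(s)}\le C(1+s)^{-3}.
\]
For $0\le s\le x/2$ and $t\ge x$, concavity gives $\Fb(t-s)\le Ce^{\Lambda(2s)-\Lambda(s)}\Fb(t)$. Using this at $t=x$, and also after integration over $t\ge x$, we find
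\[
\Fb(s)R(x-s)+\Fb(x-s)R(s)\le C(1+s)^{-2}R(x).
\]
So on $(0,x]$ the density of $\zeta_x$ is at most $C[(1+u)^{-2}+(1+x-u)^{-2}]$. A mixture of a Pareto variable and its reflection therefore gives bounded weights. On $(x,\infty)$, the measure $\zeta_x$ is the law of $Z$ given $Z>x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
Subexponentiality implies $R(x-a)\sim R(x)$ for fixed $a$. In particular, $C_0:=\sup_tR(t-1)/R(t)$ is finite.

\emph{The mass of $H_x$.} The argument follows the usual proof of Kesten's bound. By~\eqref{eq:WH}, there is $C_1$ such that for all $x\ge0$,
\[
G((x,\infty))=\int V(\dd y)\Fb(x-y)\le C\sum_{j\ge0}\Fb(x+j)\le C_1R(x).
\]
Put $\epsilon:=(1-p)/4$, and fix $a>0$ with $2C_1R(a)<\epsilon$. For $x>2a$, split the range of $h$ at $a$ and at $x-a$. This gives
\[
\int G(\dd h)v(x-h)\le KpR(x-a)+KC_1\PP(Z>a,\,Z'>a,\,Z+Z'>x)+C_1R(x-a).
\]
We have $\PP(Z+Z'>x)\sim2R(x)$ and $\PP(Z\le a,\,Z+Z'>x)\sim(1-R(a))R(x)$. Hence the probability in the middle term is asymptotic to $2R(a)R(x)$. So there is $x_0$, not depending on $K$, such that
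\[
\int G(\dd h)v(x-h)\le\big[K(p+2\epsilon)+2C_1\big]R(x)\qquad\text{for }x\ge x_0 .
\]
Take $K\ge\max\{2C_1/\epsilon,\,1/R(x_0)\}$. If $KR(x)\ge1$, then $v(x)=1$ and $H_x$ has mass at most $p$. Otherwise $x>x_0$, and $H_x$ has mass at most $\bar p:=p+3\epsilon<1$.

\emph{Sampling $H_x$.} We claim that
\begin{equation}\label{eq:mix}
H=Q_0+\int\PP(Z\in\dd u)\,Q_u,
\end{equation}
where the family $(Q_u)_{u\ge0}$ is uniformly positively samplable and $Q_u$ lives on $\{h\le u+1\}$.

For $H^{\rm far}$, recall that $\chi$ arises by drawing $u$ from $\Fb(u)\,\dd u=\EE X^+\,\PP(Z\in\dd u)$, then $z$ given $u$, and setting $y'=u-z$. The sampler for~\eqref{eq:far} then returns the height $h=r+u\le u$. For $H^{\rm near}$, only a final step $z>0$ contributes, and $h\le z$. For this step we use the identity
\[
F|_{(0,\infty)}=F|_{(0,1]}+\int_0^\infty\Fb(u)\,\PP(X\in\cdot\,,\ 1<X\le u+1\mid X>u)\,\dd u .
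\]
This proves~\eqref{eq:mix}. Consequently,
\[
H_x(\dd y,\dd h)=\frac{v(x-h)}{v(x)}Q_0(\dd y,\dd h)+\int\zeta_x(\dd u)\frac{v(x-h)R(x)}{v(x)R(x-u)}Q_u(\dd y,\dd h).
\]
Since $R\le v\le KR$ and $h\le u+1$, both fractions are at most $KC_0$. By (A3), the family $(H_x)$ is uniformly positively samplable. Now apply Lemma~\ref{lem:factory}(i) with $c'=\bar p$ and $c=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cond}(ii)}\label{app:path}

Let $\mathcal V$ be the measure $\sum_nF^{\otimes n}$ restricted to the finite step sequences that end at a descending epoch. Its image under summation is $V$. A path from one record to the next consists of such a sequence in reverse order, followed by the final step $z$.

The derivation of~\eqref{eq:split} applies to $\mathcal V$, with concatenation in place of convolution. The samplers for $\rho$ and $V_k$, and those of Lemma~\ref{lem:window}, generate actual step sequences, and we store them. As $k=1$, a draw from $\varphi$ is itself a marked step. So a record drawn from $H^{\rm near}$ comes with its complete path.

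For a record drawn from $H^{\rm far}$, one piece is missing. It consists of a marked step followed by a sequence from $\mathcal V$, given that their total is $y'<-L$. All weights depend on this piece only through $y'$. We may therefore run the algorithm of part (i) first, and then sample the missing pieces independently.

Since $\varphi$ is uniform, the missing sequence has the law of $\mathcal V$ restricted to sums in $y'-I$, normalized. The marked step is then determined by the total $y'$. The normalizing mass is $\lambda(I)g(y')\ge\lambda(I)a$, with $a$ from Lemma~\ref{lem:coin}. We may enlarge $L$ so that $L\ge1$ and $y'-I\subset(-\infty,0]$. Rejection from the sampler of Lemma~\ref{lem:window} then produces the piece in expected time at most $C|y'|$.

Let $\mathcal S$ denote the output of the first stage, including the stored sequences. Let $\Delta$ be the sum of the values $|y'|$ over its missing pieces. The first stage has bounded expected running time, and given $\mathcal S$ the second stage has expected running time at most $C\Delta$. By Jensen's inequality,
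\begin{equation}\label{eq:upper}
\EE\min\{T_b,t\}\le C+C\,\EE\min\{\Delta,t\}.
\end{equation}

Call a piece \emph{short} if its sequence has fewer than $|y'|/(2\mu)$ steps. Given $y'$, the probability of this is at most
\[
C\sum_{n<|y'|/(2\mu)}\PP(S_n\in y'-I)\le C\,\PP\big(S_n\in y'-I\text{ for some }n<|y'|/(2\mu)\big),
\]
by the strong Markov property and the bound on $U$. The right side tends to zero as $y'\to-\infty$, by the strong law of large numbers. Enlarge $L$ so that it is at most $1/2$.

By Markov's inequality, given $\mathcal S$, the short pieces account for at most $3/4$ of $\Delta$ with probability at least $1/3$. In that case the sampled path has length at least $\Delta/(8\mu)$. Thus
\[
\EE[\min\{\tau_b,t\}\mid\tau_b<\infty]\ge\tfrac13\,\EE\min\{\Delta/(8\mu),t\}.
\]
Together with~\eqref{eq:upper} and $\min\{\tau_b,t\}\ge1$, this proves the claim. \qed

\section{Proof of Theorem~\ref{thm:max}(ii) and (iii)}\label{app:rough}

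\begin{proof}[Proof of (ii)]
Lemma~\ref{lem:window} does not use (A2). Write
\[
V=V|_{[-1,0]}+\int_{-\infty}^0V|_{J_t}\,\dd t,\qquad J_t:=(t-1,t]\cap(-\infty,-1).
\]
The first term contributes a positively samplable measure to $H$. In the second term, $y\in J_t$ and $y+z>0$ imply $t+z>0$.

So draw $(W,(t,z))$ from the positive sampler for $\chi$, whose bound we call $C_\chi$. With probability $1-W/C_\chi$, stop with weight zero. Otherwise draw $(W',y)$ from the sampler for $V|_{J_t}$, and return $(y,y+z)$ with weight $C_\chi W'\I{y+z>0}$. The expected running time is at most
\[
C+C\int(1+|t|)\,\chi(\dd t,\dd z)\le C\big(1+\EE(X^+)^2\big)<\infty .
\]
Hence $H$ is positively samplable. By Lemma~\ref{lem:factory}(i) it has an exact sampler, and we conclude as in part (i).
\end{proof}

\begin{proof}[Proof of (iii)]
The idea is to give the small steps so many unrelated values that computing $M$ requires looking up a large number of them.

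\emph{The distribution.} Fix an integer $c>\EE Y$. Let $\xi_j$, $j\ge1$, be independent and uniform on the disjoint intervals $I_j:=(2^{-j},2^{-j+1})$. Let $(p_j)$ be a probability vector, to be chosen below. Given $\xi=(\xi_j)$, a step is a copy of $Y$ with probability $1/2$. It equals each of $-c+\xi_j$ and $-c-\xi_j$ with probability $p_j/4$, and in this case we say that it has \emph{label} $j$.

The drift $\mu=(c-\EE Y)/2$ does not depend on $\xi$. Neither does the density $\psi$ proportional to $\I{-c-1\le x<0}+\I{x\ge0}\PP(Y>x)$, which we use in (A1).

Put $a_n:=\PP(Y>(c+1)n)$. Since $\EE Y^2=\infty$, we can choose $n_i$ with $\sum_{n\le n_i}na_n\ge2^i$. For each $i\ge1$, divide the mass $2^{-i}$ equally among $n_i$ new labels. This defines $(p_j)$. The expected number of labels that occur exactly once among $n$ steps is
\[
r_n:=n\sum_j\frac{p_j}2\Big(1-\frac{p_j}2\Big)^{n-1}\ge n\sum_{i:\,n_i\ge n}2^{-i-2}.
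\]
It follows that $\sum_na_nr_n\ge\sum_i2^{-i-2}2^i=\infty$.

\emph{The maximum involves many labels.} For almost every $\xi$, the numbers $1,\xi_1,\xi_2,\dots$ are linearly independent over the rationals. Then $M$ has a unique representation $m_0+\sum_jm_j\xi_j$ as a finite sum with integer coefficients. Let $s(M)$ be the number of $j\ge1$ with $m_j\ne0$.

For $n\ge1$, let $E_n$ be the event that $X_{n+1}>(c+1)n$ and that the walk never exceeds $S_{n+1}$ afterwards. It has probability $a_n\PP(M=0)/2$, and it is independent of the first $n$ steps. All steps exceed $-c-1$, so on $E_n$ the maximum is first attained at time $n+1$. Hence the events $E_n$ are disjoint. On $E_n$, every label that occurs exactly once among the first $n$ steps contributes to $s(M)$. As $\PP(M=0)>0$,
\[
\EE s(M)\ge\tfrac12\PP(M=0)\sum_na_nr_n=\infty .
\]

\emph{Each label must be looked up.} Say that an evaluation of $F(t)$ \emph{reveals} $j$ if $|t+c|\in I_j$. A draw conditioned on an interval reveals, in the same sense, the labels of the two endpoints, and it also reveals the label of the step drawn. So one operation reveals at most three labels.

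Fix a program. Realize its uniform numbers, its draws from $\psi$ and its conditioned draws using a source of randomness $\omega$ independent of $\xi$. Until $j$ is revealed, the run is a function of $\omega$ and $(\xi_i)_{i\ne j}$ only.

Fix $j$ and a finitely supported integer vector $m$ with $m_j\ne0$. Given $\omega$ and $(\xi_i)_{i\ne j}$, there is at most one value of $\xi_j$ for which the program halts without revealing $j$ and outputs $m_0+\sum_im_i\xi_i$. So this event has probability zero.

There are countably many programs, labels and vectors $m$. By Fubini's theorem, for almost every $\xi$ the following holds for every program: almost surely, it reveals all labels that have a nonzero coefficient in its output. For such $\xi$, an exact algorithm for $M$ has expected running time at least $\EE s(M)/3=\infty$.
\end{proof}

\end{appendices}

\end{document}
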